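\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem*{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\df}{\mathsf{d}}
\newcommand{\p}{\partial}
\newcommand{\jac}{\mathrm{Jac}}
\newcommand{\fil}{\mathrm{Fil}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Value distributions of polynomials over finite fields: a Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns Davenport's problem, with multiplicities, for polynomials in several variables. We bound the defect of a nodal hypersurface in positive characteristic, using Dwork's complex and a $p$-adic stationary phase expansion. As an application, among polynomials of degree $d$ in $n$ variables with smooth leading form, one with distinct critical values is determined up to an affine change of variables by the number of times it takes each value. This holds in every characteristic prime to $2d$, and one field with more than $4(d-1)^{4n}$ elements suffices.
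\end{abstract}
\maketitle

\section{Introduction}

A polynomial $F\in k[x_1,\dots,x_n]$ over a finite field $k=\mathbb{F}_q$ has, on each extension $k_r=\mathbb{F}_{q^r}$, a value distribution
\[
\nu_F(t)\coloneqq\#\{x\in k_r^n \mid F(x)=t\},\qquad t\in k_r .
\]
Its Fourier transform is the family of exponential sums of the multiples $\lambda F$. These numbers do not change when $F$ is composed with an affine automorphism. We ask whether they determine $F$ up to such an automorphism.

For $n=1$ this is the version with multiplicities of Davenport's problem on value sets. It was studied by Fried \cite{F73} and M\"uller \cite{M98} over number fields, and by Aitken, Fried and Holt \cite{AFH04} over finite fields. The corresponding exponential sums are treated by Katz \cite[\S7.10]{K90} and by Kowalski and Soundararajan \cite{KS22}. In one variable the question is one of finite group theory, since $F$ is a covering of the line and can be recovered from a permutation representation. For $n\geqslant2$ the numbers $\nu_F(t)$ only give the $\ell$-adic cohomology of the fibers. Recovering $F$ is then a Torelli problem with rational coefficients in positive characteristic. We know of no earlier result of this kind in arbitrary dimension and degree.

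Over $\mathbb{C}$, the generic Torelli theorem of Donagi \cite{Do83} goes through the Jacobian ring. For simple and simple elliptic singularities, a Morsification is determined by its critical values and vanishing cycles, by the work of Looijenga and Deligne and of Hertling and Roucairol (see \cite{HR18}). We borrow from Saito \cite{S83} and Douai--Sabbah \cite{DS03} the idea of reading the filtered Jacobian algebra from a twisted de Rham complex. The complex methods do not transfer directly by lifting. In large degree there are more critical values than coefficients, so two polynomials with the same critical values need not have lifts with the same critical values. We work instead with the complex of Dwork \cite{Dw62} and Adolphson--Sperber \cite{AS89}, and we let the critical values move in the lift.

A polynomial of degree $d$ prime to $p=\operatorname{char}k$ is a \emph{Deligne polynomial} if the partial derivatives of its leading form vanish together only at the origin. We call it \emph{supermorse} if it has $(d-1)^n$ distinct critical values in $\bar k$, which is the largest possible number. For $d\geqslant 3$ and $p\nmid 2d$, a general polynomial has both properties. Our main result is the following (see Theorem \ref{main-thm}).

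\begin{mthm}
Let $n\geqslant1$, $d\geqslant3$ and $p\nmid 2d$. Let $F,G\in k[x_1,\dots,x_n]$ be Deligne polynomials of degree $d$, with $F$ supermorse. If $\nu_F=\nu_G$ on a single field $k_r$ with $q^r>4(d-1)^{4n}$, then $G=F\circ A$ for a unique affine automorphism $A$ defined over $k$.
\end{mthm}

Geometrically, equal value distributions force the hypersurface $G(y)=F(x)$ to have cohomology just above the middle degree, and we show that this happens only when it contains the graph of an affine map. The main step is a bound for that cohomology on any nodal hypersurface given by a Deligne polynomial (Theorem \ref{thm: defect}). Over $\mathbb{C}$ the bound is the equality known as the defect formula \cite{C83,Di90,Cy01}. Other restrictions on the defect in positive characteristic are due to Lindner \cite{L20}. The hypothesis on the critical values cannot be dropped: the Davenport pairs of degree $7$ are counterexamples, already for $n=1$ \cite{F73,CC99}.

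Three questions are left open. The first is the case $p\mid 2d$, which our argument does not cover. The second is the classification of the exceptional pairs with repeated critical values, which in one variable already involves the finite simple groups. The third is the extension to Laurent polynomials and to Lefschetz pencils on other varieties.

\section{Preliminary}

Throughout, $d\geqslant 3$ and $p\nmid 2d$. Let $P\in k[x_1,\dots,x_N]$ be a Deligne polynomial of degree $d$ with leading form $P_d$. We put
\[
J\coloneqq(\p_1P,\dots,\p_NP),\qquad \jac(P)\coloneqq k[x]/J,\qquad \sigma\coloneqq N(d-2),
\]
and we write $\fil_j\subset\jac(P)$ for the image of the polynomials of degree at most $j$. The algebra $\jac(P_d)$ is a graded complete intersection of dimension $(d-1)^N$ with socle in degree $\sigma$. We fix a monomial basis $\cB$ of it.

\begin{lem}\label{lem: jac}
\begin{enumerate}
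\item The elements of $\cB$ of degree at most $j$ form a basis of $\fil_j$.
\item There is a linear form $\res$ on $\jac(P)$, vanishing on $\fil_{\sigma-1}$, such that the pairing $\res(\phi\chi)$ is nondegenerate and $\fil_j^{\perp}=\fil_{\sigma-1-j}$.
\item Suppose all critical points of $P$ are nondegenerate. If $\deg H<2(d-1)$, and $H$ and its first derivatives vanish at all of them, then $H=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\p_iP_d$ form a homogeneous regular sequence. So the products $e\prod_i(\p_iP_d)^{a_i}$, with $e\in\cB$ and $a\in\mathbb{N}^N$, are a basis of $k[x]$. They are the leading forms of the products $e\prod_i(\p_iP)^{a_i}$. Hence the latter are also a basis, and the degree of a linear combination of them is the largest degree of its terms. The ideal $J^s$ is spanned by those with $|a|\geqslant s$. Taking $s=1$ gives (1) and $\operatorname{gr}\jac(P)=\jac(P_d)$.

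For (2), let $\res$ be a nonzero form vanishing on $\fil_{\sigma-1}$. Since $\jac(P_d)$ is Gorenstein, each $\phi\in\fil_i\setminus\fil_{i-1}$ pairs nontrivially with some element of $\fil_{\sigma-i}$. Both assertions follow.

In (3), $J$ is the product over $\bar k$ of the maximal ideals of the critical points. So $H\in J^2$, and nonzero elements of $J^2$ have degree at least $2(d-1)$.
\end{proof}

By (1), a supermorse polynomial has $(d-1)^N$ critical points, all nondegenerate, with one on each critical level. The proof of the lemma also works in characteristic zero.

\begin{rem}
Polynomials of degree at most $d$ realize all $2$-jets at one point and all pairs of $1$-jets at two points. A degenerate critical point at a given place thus imposes $N+1$ conditions, and two given critical points with equal values impose $2N+1$. It follows that a general polynomial is supermorse. For fixed $N$ and $d$, the proportion of supermorse Deligne polynomials over $\mathbb{F}_q$ is $1-O(1/q)$.
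\end{rem}

Fix a prime $\ell\neq p$, an isomorphism $\Ql\cong\mathbb{C}$ and a nontrivial additive character $\psi$ of $k$. Cohomology is always taken over $\bar k$. For $\lambda\in k_r^\times$ put
\[
S_P(\lambda)\coloneqq\sum_{x\in k_r^N}\psi\big(\tr_{k_r/k}(\lambda P(x))\big).
\]
By Deligne \cite[3.7.2, 3.7.3]{D80}, the direct image with compact supports of $\cL_\psi(\lambda P(x))$ under $\Gm\times\mathbb{A}^N\to\Gm$ is concentrated in degree $N$. There it is a lisse sheaf $\cS_P$ of rank $(d-1)^N$, pure of weight $N$, with trace function $(-1)^NS_P$. In particular $\cS_P$ is geometrically semisimple \cite[3.4.1]{D80}. Put $X_t=P^{-1}(t)$ and $X=X_0$. Integrating first over $\lambda\in\mathbb{A}^1$, and separating $\lambda=0$, gives a distinguished triangle
\begin{equation}\label{eq: triangle}
R\Gamma_c\big(\Gm,\cS_P\otimes\cL_\psi(-t\lambda)\big)[-N]\to R\Gamma_c(X_t)(-1)[-2]\to\Ql(-N)[-2N].
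\end{equation}
We define the \emph{defect} and the $L$-function of $P$ by
\[
\delta(P)\coloneqq\dim H^2_c(\Gm,\cS_P),\qquad L_P(T)\coloneqq\exp\sum_{r\geqslant1}\Sigma_r\frac{T^r}{r},
\]
where
\begin{equation}\label{eq: count}
\Sigma_r\coloneqq\sum_{\lambda\in k_r^\times}S_P(\lambda)=q^r\,\#X(k_r)-q^{rN}.
\end{equation}
For $N\geqslant 3$, (\ref{eq: triangle}) gives $\delta(P)=\dim H^N_c(X)$.

\begin{lem}\label{lem: l-adic}
\begin{enumerate}
\item If $N$ is even, then $\Sigma_r=\sum_j\beta_j^r-\sum_i\alpha_i^r$. There are $\delta(P)$ numbers $\beta_j$, with $|\beta_j|=q^{N/2+1}$, and at most $(d-1)^N$ numbers $\alpha_i$, with $|\alpha_i|\leqslant q^{(N+1)/2}$. In particular $L_P\in\mathbb{Q}(T)$ has exactly $\delta(P)$ poles, counted with multiplicity.
\end{enumerate}
Let now $F,G$ be Deligne polynomials of degree $d$ in $n$ variables.
\begin{enumerate}\setcounter{enumi}{1}
\item For $P=G(y)-F(x)$, the defect $\delta(P)$ is the dimension of the space of geometric morphisms $\cS_F\to\cS_G$.
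\item If $F$ is supermorse and $\cS_F\cong\cS_G$ geometrically, then $G$ is supermorse.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $\beta_j$ and $\alpha_i$ are the Frobenius eigenvalues on $H^2_c(\Gm,\cS_P)$ and $H^1_c(\Gm,\cS_P)$. The first space is the Tate twist of the coinvariants, so it is pure of weight $N+2$. The second has weights at most $N+1$ by \cite[3.3.1]{D80}, and it is $H^{N-1}_c(X)(-1)$ by (\ref{eq: triangle}). Since $P$ is an affine morphism, $RP_!\Ql[N]$ lies in nonnegative perverse degrees \cite[4.1.2]{BBD82}. So $R^{N-1}P_!\Ql$ has no nonzero section with finite support, and its stalk at $0$ embeds in the generic stalk. The generic fiber is the complement of a smooth hyperplane section in a smooth projective hypersurface of degree $d$. Its $H^{N-1}_c$ has dimension $(d-1)^N$.

(2) The K\"unneth formula gives $\cS_P=\cS_G\otimes\cS_{-F}$. By purity, $\cS_{-F}$ and $\cS_F^\vee(-n)$ have the same trace function. By Chebotarev's theorem and semisimplicity they are geometrically isomorphic. Semisimplicity also identifies the geometric coinvariants of $\cS_G\otimes\cS_F^\vee$ with its invariants.

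(3) By (\ref{eq: triangle}) we have $\chi_c(F^{-1}(t))=\chi_c(G^{-1}(t))$ for all $t\in\bar k$. The closures of these fibers in $\mathbb{P}^n$ are smooth at infinity, and their sections at infinity do not depend on $t$. A smooth fiber has $\chi_c=1+(-1)^{n-1}(d-1)^n$. For a fiber with exactly one node this number changes by $\pm1$, since a node carries one vanishing cycle \cite[Exp.~XV]{SGA7}. Hence each of the $(d-1)^n$ critical values of $F$ is a critical value of $G$.
\end{proof}

\section{Dwork Theory}

In this section $N=2m$ is even. We assume that every singular point of $X=\{P=0\}$ is a node, that is, a nondegenerate critical point of $P$. Put
\[
\Theta(P)\coloneqq\{\theta\in\fil_{m(d-2)}\jac(P)\mid P\theta=0\}.
\]

\begin{thm}\label{thm: defect}
We have $\delta(P)\leqslant\dim_k\Theta(P)$.
\end{thm}

\begin{rem}
Over $\bar k$, the annihilator of $P$ in $\jac(P)$ is spanned by the idempotents of the nodes. By Lemma \ref{lem: jac}(2), $\dim\Theta(P)$ is therefore the number of independent linear relations among the values at the nodes of the polynomials of degree at most $md-2m-1$. This is the number that appears in the complex defect formula \cite{Di90}.
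\end{rem}

We first set up Dwork's complex. Let $v$ be the $p$-adic valuation with $v(p)=1$. As $p\geqslant3$, we can fix a rational number $b$ with
\[
\frac1{p-1}<b<\frac{p-1}{p}.
\]
Let $k'$ be the quadratic extension of a finite extension of $k$ over which all nodes are rational. Let $K$ be a finite extension of $\mathbb{Q}_p$ containing the Witt ring $W(k')$, the poles of $L_P$, an element $\pi$ with $\pi^{p-1}=-p$, and an element $\gamma$ with $v(\gamma)=b$. Its residue field is denoted by $\kappa$. We put
\[
z\coloneqq\gamma\lambda,\qquad \epsilon\coloneqq\gamma/\pi,\qquad\text{so that}\quad \pi\lambda=z/\epsilon,\quad v(\epsilon)=b-\tfrac1{p-1}>0 .
\]
Let $\tilde P\in W(k)[x]$ be obtained from $P$ by taking the Teichm\"uller lifts of the coefficients.

Let $\Omega^i$ be the Banach space over $K$ with orthonormal basis
\begin{equation}\label{eq: basis}
z^jx^a\frac{\df x_I}{x_I},\qquad |I|=i,\quad a\in\mathbb{N}^N,\quad a_s\geqslant1\text{ for }s\in I,\quad |a|\leqslant dj .
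\end{equation}
These forms are polynomial in $x$, and $\df$ denotes the differential in $x$ only. The bounded operators
\[
D\coloneqq \df+\frac z\epsilon\,\df\tilde P\wedge,\qquad \nabla\coloneqq z\p_z+\frac z\epsilon\,\tilde P
\]
are the formal conjugates of $\df$ and $z\p_z$ by $\exp(\pi\lambda\tilde P)$. So $D^2=0$ and $D\nabla=\nabla D$. Dwork's complex is $\cC^i\coloneqq\Omega^i\oplus\Omega^{i-1}$, for $0\leqslant i\leqslant N+1$, with differential $(\omega,\eta)\mapsto(D\omega,\nabla\omega-D\eta)$.

Let $\Psi$ send $\lambda^jx^a\df x_I/x_I$ to $\lambda^{j/q}x^{a/q}\df x_I/x_I$ if $q$ divides $j$ and all $a_s$, and to zero otherwise. Put
\[
E\coloneqq\exp\big(\pi\lambda\tilde P(x)-\pi\lambda^q\tilde P(x^q)\big),\qquad \Phi\coloneqq\Psi\circ E .
\]
Formally $\Phi$ is the conjugate of $\Psi$ by $\exp(\pi\lambda\tilde P)$. Hence $\Phi D=qD\Phi$ and $\Phi\nabla=q\nabla\Phi$, and the operators $\Phi_i\coloneqq q^{N+1-i}\Phi$ on $\cC^i$ commute with the differential.

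\begin{lem}\label{lem: trace}
Each $\Phi_i$ is completely continuous, and
\[
L_P(T)=\prod_{i=0}^{N+1}\det(1-T\Phi_i)^{(-1)^{i+1}}.
\]
\end{lem}

\begin{proof}
We use two properties of Dwork's splitting function $\exp(\pi(s-s^q))$ \cite{Dw62}. Its coefficient of $s^j$ has valuation at least $jb_0/q$, where $b_0=(p-1)/p$. Its values at Teichm\"uller points give a nontrivial additive character, compatibly with traces from the fields $k_r$. By (\ref{eq: count}), $\Sigma_r$ does not depend on which character is used.

The series $E$ is a product of such functions, one for each monomial of $\lambda\tilde P$. So its monomials $\lambda^jx^a$ satisfy $|a|\leqslant dj$, and their coefficients have valuation at least $jb_0/q$. The matrix entry of $\Phi$ from a basis element with exponent $j$ to one with exponent $j'$ then has valuation at least
\[
(qj'-j)\frac{b_0}{q}+b(j-j')=(b_0-b)j'+\Big(b-\frac{b_0}q\Big)j\geqslant(b_0-b)j' .
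\]
Each $j'$ occurs finitely often, so $\Phi$ is completely continuous.

We have $\Phi^r=\Psi^r\circ E^{(r)}$, where $E^{(r)}=\prod_{s=0}^{r-1}E(\lambda^{q^s},x^{q^s})$. For $S\subset\{1,\dots,N\}$, let $t_S$ be the sum of the coefficients of $E^{(r)}$ at the exponents $(q^r-1)(j,a)$ with $a_s=0$ for all $s\in S$. Summing $E^{(r)}$ over Teichm\"uller points shows that $(q^r-1)^{N+1-|S|}t_S$ is the part of $\Sigma_r$ coming from the points $x$ whose vanishing coordinates are exactly those in $S$. By inclusion and exclusion, the trace of $\Phi^r$ on the forms (\ref{eq: basis}) with a given $I$ is $\sum_{S\subset I}(-1)^{|S|}t_S$. Therefore
\begin{align*}
\sum_i(-1)^i\,\tr\,\Phi_i^r&=(q^r-1)\sum_I(-1)^{|I|}q^{r(N-|I|)}\sum_{S\subset I}(-1)^{|S|}t_S\\
&=\sum_S(q^r-1)^{N+1-|S|}t_S=\Sigma_r .\qedhere
\end{align*}
\end{proof}

Write $\df x=\df x_1\cdots\df x_N$, and let $M\subset\Omega^N$ be the closed span of the forms $z^je\,\df x$ with $e\in\cB$ and $\deg e+N\leqslant dj$. Let $K\langle z,z^{-1}\rangle$ be the algebra of Laurent series whose coefficients tend to zero, with the maximum norm. A bar denotes the reduction to $\kappa$ of an element of norm at most $1$. The next two lemmas are proved in Appendix \ref{appendix}.

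\begin{lem}\label{lem: contraction}
We have $H^i(\Omega,D)=0$ for $i<N$, and $\Omega^N=M\oplus D\Omega^{N-1}$. Every element of $D\Omega^{N-1}$ of norm at most $1$ equals $\epsilon D\eta$ for some $\eta$ of norm at most $1$.
\end{lem}

\begin{lem}\label{lem: period}
For each node $c$ of $X$ there are $u_c\in pW(k')$, $\rho_c\in\kappa^\times$ and a linear map $\Pi_c\colon\Omega^N\to K\langle z,z^{-1}\rangle$ of norm at most $1$ such that
\begin{enumerate}
\item $\Pi_c$ vanishes on $D\Omega^{N-1}$;
\item $\Pi_c(\nabla\omega)=\big(z\p_z+\frac{u_c}{\epsilon}z-m\big)\Pi_c(\omega)$;
\item if $\|\omega\|\leqslant1$ and $\bar\omega=\sum_jz^j\phi_j\,\df x$, then $\overline{\Pi_c(\omega)}=\rho_c\sum_j\phi_j(c)z^j$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm: defect}]
By Lemma \ref{lem: contraction} and the long exact sequence of a cone, $H^i(\cC)=0$ for $i<N$, and
\[
H^N(\cC)\cong Z\coloneqq\{\omega\in M\mid\nabla\omega\in D\Omega^{N-1}\}.
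\]

Firstly, we show that $\delta(P)\leqslant\dim_KZ$. Let $1/\beta$ be a pole of $L_P$. By Serre's Riesz theory \cite[\S7]{Se62}, $\cC^i$ is the direct sum of the generalized $\beta$-eigenspace $\cC^i_\beta$ of $\Phi_i$ and a subspace on which $\Phi_i-\beta$ is invertible. The dimension of $\cC^i_\beta$ is the order of vanishing of $\det(1-T\Phi_i)$ at $1/\beta$. The two summands are the kernel and the image of a large power of $\Phi_i-\beta$, so they form subcomplexes. As $N$ is even, Lemma \ref{lem: trace} shows that the order of the pole is
\[
\sum_i(-1)^i\dim\cC_\beta^i=\dim H^N(\cC_\beta)-\dim H^{N+1}(\cC_\beta)\leqslant\dim H^N(\cC_\beta).
\]
The spaces $H^N(\cC_\beta)$ are independent subspaces of $H^N(\cC)$. Summing over $\beta$ and using Lemma \ref{lem: l-adic}(1) gives the claim.

Secondly, we determine the reductions of the elements of $Z$. Let $\omega\in Z$ with $\|\omega\|\leqslant1$, and write $\bar\omega=\sum_jz^j\theta_j\,\df x$. Since $\omega\in M$, Lemma \ref{lem: jac}(1) lets us regard $\theta_j$ as an element of $\fil_{dj-N}\jac(P)\otimes\kappa$. By Lemma \ref{lem: contraction}, $\epsilon\nabla\omega=\epsilon D\eta$ with $\|\eta\|\leqslant1$. Reducing this identity gives $zP\bar\omega=z\,\df P\wedge\bar\eta$, so
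\begin{equation}\label{eq: killed}
P\theta_j=0\quad\text{in }\jac(P)\otimes\kappa,\text{ for all }j .
\end{equation}
Let $c$ be a node and write $\Pi_c(\omega)=\sum_{j\in\mathbb{Z}}w_jz^j$. Parts (1) and (2) of Lemma \ref{lem: period} give
\[
(j-m)\,w_j=-\frac{u_c}{\epsilon}\,w_{j-1},\qquad j\in\mathbb{Z}.
\]
If $u_c=0$, then $w_j=0$ for all $j\neq m$. If $u_c\neq0$, the equation for $j=m$ gives $w_{m-1}=0$, and then $w_j=0$ for all $j<m$ by descending induction. In both cases
\[
\Pi_c(\omega)=w_mz^m\sum_{s\geqslant0}\frac{(-u_c/\epsilon)^s}{s!}\,z^s .
\]
For $s\geqslant1$, the coefficient of $z^s$ in the sum has valuation at least
\[
s\Big(1-v(\epsilon)-\frac1{p-1}\Big)=s(1-b)>0 .
\]
So the reduction of $\Pi_c(\omega)$ is a multiple of $z^m$. By Lemma \ref{lem: period}(3), $\theta_j(c)=0$ for $j\neq m$.

Now decompose $\jac(P)\otimes\bar\kappa$ into local algebras. In those with nonzero critical value $P$ is invertible, so $\theta_j$ vanishes there by (\ref{eq: killed}). The others belong to the nodes and are one-dimensional. Hence $\theta_j=0$ for $j\neq m$. Since $dm-N=m(d-2)$, we obtain
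\[
\bar\omega=z^m\theta_m\,\df x,\qquad\theta_m\in\Theta(P)\otimes\kappa .
\]

Finally, the valuation of $K$ is discrete. So every finite-dimensional subspace of $Z$ has an orthonormal basis, and the reductions of such a basis are linearly independent. Thus $\dim_KZ\leqslant\dim_k\Theta(P)$.
\end{proof}

\section{An Application: Separated Variables}

We now take $P=G(y)-F(x)$, where $F$ and $G$ are Deligne polynomials of degree $d$ in $n$ variables and $F$ is supermorse. Then $P$ is a Deligne polynomial in $N=2n$ variables, and $X=\{F(x)=G(y)\}$. If all critical points of $G$ are nondegenerate, the same holds for $P$, and Theorem \ref{thm: defect} applies.

\medskip
\noindent\textbf{Computation of $\Theta(P)$}

\begin{lem}\label{lem: theta}
Suppose that all critical points of $G$ are nondegenerate. Then $\dim\Theta(P)\leqslant1$. If $\Theta(P)\neq0$, then $G=F\circ A$ for an affine automorphism $A$ defined over $k$.
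\end{lem}

\begin{proof}
We have $\jac(P)=\jac(F)\otimes\jac(G)$, with the tensor product filtration. The degree bound $n(d-2)$ in the definition of $\Theta(P)$ is the socle degree $\sigma$ of $F$. So any $\theta\in\Theta(P)$ can be written as $\sum_i\phi_i\otimes\chi_i$ with $\deg\phi_i+\deg\chi_i\leqslant\sigma$. Define
\[
C_\theta\colon\jac(F)\to\jac(G),\qquad C_\theta(\phi)\coloneqq\sum_i\res(\phi\,\phi_i)\,\chi_i .
\]
By Lemma \ref{lem: jac}(2), $C_\theta$ determines $\theta$. For $\phi\in\fil_j$, the $i$-th term vanishes unless $j+\deg\phi_i\geqslant\sigma$, and then $\deg\chi_i\leqslant j$. This and the relation $P\theta=0$ give
\[
C_\theta(\fil_j)\subset\fil_j,\qquad C_\theta(F\phi)=G\,C_\theta(\phi).
\]
Since $F$ has $(d-1)^n$ distinct critical values, its class generates the algebra $\jac(F)$. Hence $C_\theta$ is determined by $C_\theta(1)\in\fil_0=k$, and $\dim\Theta(P)\leqslant1$.

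If $\theta\neq0$, we rescale it so that $C_\theta(1)=1$. Then $C_\theta(h(F))=h(G)$ for every polynomial $h$ in one variable, so $C_\theta$ is a homomorphism of algebras. Represent $C_\theta(x_i)\in\fil_1$ by a polynomial $A_i(y)$ of degree at most $1$, and put $A=(A_1,\dots,A_n)$. Then $C_\theta(\phi)=\phi\circ A$ for every polynomial $\phi$. In $\jac(G)$ we therefore have
\[
F\circ A=G,\qquad(\p_iF)\circ A=0 .
\]
So $H=F\circ A-G$ and its first derivatives vanish at all critical points of $G$. Its degree is at most $d<2(d-1)$, and Lemma \ref{lem: jac}(3) gives $H=0$. The map $A$ is invertible, because otherwise $G$ would be constant along a family of parallel lines and would have infinitely many critical points.
\end{proof}

An affine automorphism $A$ with $G=F\circ A$ is unique, even over $\bar k$. Indeed, an affine automorphism preserving $F$ fixes every critical point, since the critical values are distinct. These points do not lie on a hyperplane, by Lemma \ref{lem: jac}(1) and $d\geqslant3$.

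\begin{thm}\label{main-thm}
Let $n\geqslant1$, $d\geqslant3$ and $p\nmid2d$. Let $F,G\in k[x_1,\dots,x_n]$ be Deligne polynomials of degree $d$, with $F$ supermorse. Put $\delta=1$ if $G=F\circ A$ for an affine automorphism $A$ defined over $k$, and $\delta=0$ otherwise. Then the space of geometric morphisms $\cS_F\to\cS_G$ has dimension $\delta$, and for every $r\geqslant1$,
\begin{equation}\label{eq: estimate}
\Big|\sum_{t\in k_r}\nu_F(t)\,\nu_G(t)-q^{r(2n-1)}-\delta\,q^{rn}\Big|\leqslant(d-1)^{2n}\,q^{r(n-1/2)} .
\end{equation}
In particular, if $\nu_F=\nu_G$ on a single field $k_r$ with $q^r>4(d-1)^{4n}$, then $G=F\circ A$ for a unique affine automorphism $A$ defined over $k$.
\end{thm}

\begin{proof}
The sum in (\ref{eq: estimate}) is $\#X(k_r)$. By (\ref{eq: count}) and Lemma \ref{lem: l-adic}(1),(2), the first two assertions follow once we show that $\delta(P)=\delta$, and that $\beta_1=q^{n+1}$ when $\delta=1$.
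\begin{description}
\item[Case 1] $\delta=1$. After an affine change of the variables $y$, we have $G=F$. The identity of $\cS_F$ gives $\delta(P)\geqslant1$. Theorem \ref{thm: defect} and Lemma \ref{lem: theta} give $\delta(P)\leqslant1$. As $\cS_F$ is geometrically semisimple, this also shows that it is geometrically irreducible. Moreover,
\[
0\leqslant\sum_{\lambda\in k_r^\times}|S_F(\lambda)|^2=\Sigma_r=\beta_1^r+O\big(q^{r(n+1/2)}\big),\qquad|\beta_1|=q^{n+1}.
\]
So $(\beta_1/q^{n+1})^r$ tends to $1$, which forces $\beta_1=q^{n+1}$.
\item[Case 2] $\delta=0$. Suppose that $\delta(P)\neq0$. Then there is a nonzero geometric morphism $\cS_F\to\cS_G$. It is an isomorphism, because $\cS_F$ is irreducible by Case 1 and the ranks are equal. By Lemma \ref{lem: l-adic}(3), $G$ is supermorse. Theorem \ref{thm: defect} then gives $\Theta(P)\neq0$, and Lemma \ref{lem: theta} gives $\delta=1$. This is a contradiction.
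\end{description}
Now suppose that $\nu_F=\nu_G$ on $k_r$ and $\delta=0$. The sum in (\ref{eq: estimate}) is the same for the pairs $(F,G)$ and $(F,F)$. Comparing the two estimates gives $q^{rn}\leqslant2(d-1)^{2n}q^{r(n-1/2)}$, that is, $q^r\leqslant4(d-1)^{4n}$.
\end{proof}

\begin{coro}
Let $F,G\in\mathbb{Z}[x_1,\dots,x_n]$ have degree $d\geqslant3$. Suppose that over $\mathbb{Q}$ both are Deligne polynomials and $F$ is supermorse. If $F$ and $G$ have the same value distribution on $\mathbb{F}_p$ for infinitely many primes $p$, then $G=F\circ A$ for an affine automorphism $A$ defined over $\mathbb{Q}$.
\end{coro}

\begin{proof}
The hypotheses on $F$ and $G$ hold modulo all large primes. By Theorem \ref{main-thm}, the equation $G=F\circ A$ for an invertible affine map $A$ is solvable modulo infinitely many primes. By the Nullstellensatz it is solvable over $\overline{\mathbb{Q}}$. The uniqueness argument above applies in characteristic zero, so the solution is Galois invariant.
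\end{proof}

\appendix
\section{Constructions of the Contraction and the Local Periods}\label{appendix}

Firstly, we contract the twisted de Rham complex onto $M$. The method is the usual one of lifting the exactness of a Koszul complex, as in \cite{AS89}.

\begin{proof}[Proof of Lemma \ref{lem: contraction}]
Write $\epsilon D=D_0+\epsilon\df$, with $D_0=z\,\df\tilde P\wedge$. Let $\Omega^i_j$ be the free $W(k)$-module spanned by the elements (\ref{eq: basis}) with a fixed $j$. Let $M_j\subset\Omega^N_j$ be spanned by those that lie in $M$. For each $j$, the operator $D_0$ gives a complex of finite free modules
\begin{equation}\label{eq: strand}
0\to\Omega^0_{j-N}\to\Omega^1_{j-N+1}\to\cdots\to\Omega^{N-1}_{j-1}\to\Omega^N_j/M_j\to0 .
\end{equation}
We claim that it is exact modulo $p$. Let $P^h\in k[x_0,\dots,x_N]$ be the homogenization of $P$, and replace $z^jx^a$ by $x_0^{dj-|a|}x^a$. Before dividing by $M_j$, the reduction of (\ref{eq: strand}) becomes a graded piece of the Koszul complex of $\p_1P^h,\dots,\p_NP^h$. The sequence $x_0,\p_1P^h,\dots,\p_NP^h$ is regular, as $P$ is a Deligne polynomial. So this Koszul complex is exact below degree $N$, and its top cohomology is free over $k[x_0]$ with basis $\cB\,\df x$. The graded piece in question has the basis that spans $M_j$. This proves the claim.

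Hence (\ref{eq: strand}) is split exact over $W(k)$. Choosing a contraction for each $j$, we obtain an operator $h$ of norm at most $1$ on the quotient complex $\Omega/M$, with $D_0h+hD_0=1$. The operator
\[
U\coloneqq\epsilon Dh+h\epsilon D=1+\epsilon(\df h+h\df)
\]
commutes with $D$. Since $v(\epsilon)>0$, it is invertible with $\|U^{-1}\|\leqslant1$. So $hU^{-1}$ is a contraction of $(\Omega/M,\epsilon D)$ of norm at most $1$. Thus $M$, placed in degree $N$, is quasi-isomorphic to $(\Omega,D)$ by the inclusion. This gives the first two assertions.

Let $\xi\in D\Omega^{N-1}$ have norm at most $1$, and let $\eta$ be the image under $hU^{-1}$ of its class in $\Omega^N/M$. Then $\|\eta\|\leqslant1$, and $\xi-\epsilon D\eta$ lies in $M\cap D\Omega^{N-1}=0$.
\end{proof}

Secondly, we attach to each node the formal Gaussian integral around its lift. The point is that this expansion has integral coefficients, so it converges as soon as $v(\epsilon)>0$. For stationary phase in $p$-adic cohomology in general, see \cite{AM15}; only the following explicit case is needed here.

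\begin{proof}[Proof of Lemma \ref{lem: period}]
By Hensel's lemma, $c$ lifts to a critical point $\tilde c\in W(k')^N$ of $\tilde P$. Put $u_c=\tilde P(\tilde c)$. It lies in $pW(k')$ because $P(c)=0$, but it need not be zero. Since $p$ is odd, we can complete squares in $W(k')[[x-\tilde c]]$, and the square roots that are needed exist by the choice of $k'$. This gives formal coordinates $\zeta_1,\dots,\zeta_N$ over $W(k')$, centered at $\tilde c$, in which
\[
\tilde P=u_c-\tfrac12(\zeta_1^2+\cdots+\zeta_N^2).
\]
Put $\langle\zeta^a\rangle=0$ if some $a_i$ is odd, and
\[
\langle\zeta^{2a}\rangle\coloneqq\prod_{i=1}^N(2a_i-1)!!\;\Big(\frac\epsilon z\Big)^{|a|},\qquad(-1)!!=1 .
\]
For $g=\sum_a g_a\zeta^a\in W(k')[[\zeta]]$, the series $\langle g\rangle\coloneqq\sum_a g_a\langle\zeta^a\rangle$ converges in $K\langle z,z^{-1}\rangle$. It has norm at most $1$ and reduces to the class of $g_0$. Given a basis element $z^j\phi(x)\,\df x$ of $\Omega^N$, write $\phi\,\df x=g\,\df\zeta_1\cdots\df\zeta_N$ and set
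\[
\Pi_c\big(z^j\phi\,\df x\big)\coloneqq z^j\langle g\rangle .
\]
This extends to a linear map of norm at most $1$. Property (3) holds with $\rho_c$ the reduction of the unit $\det(\p x/\p\zeta)(0)$.

On monomials, and hence for all $g$, we have
\[
\Big\langle\frac{\p g}{\p\zeta_i}\Big\rangle=\frac z\epsilon\,\langle\zeta_i\,g\rangle,\qquad
-\frac{z}{2\epsilon}\sum_{i=1}^N\langle\zeta_i^2\,g\rangle=\Big(z\p_z-\frac N2\Big)\langle g\rangle .
\]
For the second identity, both sides equal $-(|a|+N/2)\langle g\rangle$ when $g=\zeta^{2a}$. In the coordinates $\zeta$, the operator $D$ sends a polynomial $(N-1)$-form to a sum of forms $(\p g/\p\zeta_i-\frac z\epsilon\zeta_ig)\,\df\zeta_1\cdots\df\zeta_N$. So the first identity gives (1). Since $\nabla=z\p_z+\frac{u_c}{\epsilon}z-\frac z{2\epsilon}\sum_i\zeta_i^2$, the second gives (2). Both properties pass from the basis elements to the Banach spaces by continuity.
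\end{proof}

\begin{thebibliography}{99}
\bibitem{AM15} T. Abe and A. Marmora, \emph{Product formula for $p$-adic epsilon factors}, J. Inst. Math. Jussieu 14 (2015), 275--377.
\bibitem{AS89} A. Adolphson and S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. 130 (1989), 367--406.
\bibitem{AFH04} W. Aitken, M. Fried and L. Holt, \emph{Davenport pairs over finite fields}, Pacific J. Math. 216 (2004), 1--38.
\bibitem{BBD82} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{CC99} P. Cassou-Nogu\`es and J.-M. Couveignes, \emph{Factorisations explicites de $g(y)-h(z)$}, Acta Arith. 87 (1999), 291--317.
\bibitem{C83} C. H. Clemens, \emph{Double solids}, Adv. Math. 47 (1983), 107--230.
\bibitem{Cy01} S. Cynk, \emph{Defect of a nodal hypersurface}, Manuscripta Math. 104 (2001), 325--331.
\bibitem{D80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.
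\bibitem{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, Springer, 1973.
\bibitem{Di90} A. Dimca, \emph{Betti numbers of hypersurfaces and defects of linear systems}, Duke Math. J. 60 (1990), 285--298.
\bibitem{Do83} R. Donagi, \emph{Generic Torelli for projective hypersurfaces}, Compositio Math. 50 (1983), 325--353.
\bibitem{DS03} A. Douai and C. Sabbah, \emph{Gauss--Manin systems, Brieskorn lattices and Frobenius structures I}, Ann. Inst. Fourier 53 (2003), 1055--1116.
\bibitem{Dw62} B. Dwork, \emph{On the zeta function of a hypersurface}, Publ. Math. IH\'ES 12 (1962), 5--68.
\bibitem{F73} M. Fried, \emph{The field of definition of function fields and a problem in the reducibility of polynomials in two variables}, Illinois J. Math. 17 (1973), 128--146.
\bibitem{HR18} C. Hertling and C. Roucairol, \emph{Distinguished bases and Stokes regions for the simple and the simple elliptic singularities}, arXiv preprint, 2018.
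\bibitem{K90} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton Univ. Press, 1990.
\bibitem{KS22} E. Kowalski and K. Soundararajan, \emph{Exponential sums, twisted multiplicativity, and moments}, in: Analysis at Large, Springer, 2022.
\bibitem{L20} N. Lindner, \emph{Hypersurfaces with defect}, J. Algebra 555 (2020), 1--35.
\bibitem{M98} P. M\"uller, \emph{Kronecker conjugacy of polynomials}, Trans. Amer. Math. Soc. 350 (1998), 1823--1850.
\bibitem{S83} K. Saito, \emph{Period mapping associated to a primitive form}, Publ. RIMS 19 (1983), 1231--1264.
\bibitem{Se62} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962), 69--85.
\end{thebibliography}

\end{document}
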